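# On-shell universal relations for two-body decays in reduced dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Universal relations express the two-body loss rate of a dilute gas through contacts. The known finite-range relations rest on a short-distance ansatz for eigenstates, stop at first order in the collision energy, and contain a parameter beyond the scattering length and effective range. Starting from the many-body master equation, we prove a relation that holds to every order, for time-dependent mixed states, in each partial wave and in one, two and three dimensions. Up to a total time derivative, all its coefficients are fixed by the complex phase shift. The extra parameter therefore contributes only a boundary term to the number of lost molecules. We bound the remainder with constants independent of the particle number and the trap, and we resum the expansion into a relation with no low-energy assumption. At fixed particle number, we prove that the errors are small for zero-range s-wave limits and for trapped fermions with repulsive cores. Transverse confinement and power-law tails are included.

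## I. INTRODUCTION

Contacts connect the short-distance correlations of a dilute quantum gas to its macroscopic properties [1,2]. They also control inelastic losses, which limit the lifetime of ultracold molecules. For zero-range s-wave interactions in three dimensions (3D), the loss rate is proportional to the contact [3], and this can be derived from a Lindblad equation [4,5]. Later applications include weakly interacting p-wave fermions [6] and eigenstates of integrable gases in one dimension (1D) [7].

Finite-range relations for general partial waves were obtained in 3D by He, Lv, Lin and Zhou [8], and in 1D and two dimensions (2D) by He, Lv and Zhou [9]. With $\hbar=M=1$ they read

$$-\frac{dN}{dt}=\frac{2}{\Omega_d^2}\,(\kappa_1C_1+\kappa_2C_2+\kappa_3C_3),\tag{1}$$

where $\Omega_d=2,\,2\pi,\,4\pi$ for $d=1,2,3$. The scattering length and effective range fix $\kappa_1$ and $\kappa_2$, while $\kappa_3$ is an additional parameter computed from the wave function inside the potential. Equation (1) is derived for eigenstates from an ansatz truncated at first order in the collision energy, without an error estimate. Reference [9] leaves the dimensional crossover and the detailed treatment of power-law interactions open.

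Two other ideas are close to this work. Weiss, Lonardoni and Gandolfi [10] expanded many-body eigenstates of closed systems in energy derivatives of two-body solutions. This gives a matrix of contacts, without remainder bounds. In effective field theory, off-shell two-body couplings can be exchanged for three-body couplings [11]. Our treatment of $\kappa_3$ is a quantitative counterpart of that idea for an open system.

Here we replace Eq. (1) by inequalities that hold during the full dissipative evolution. Theorem 1 extends it to all orders, with one contact and one on-shell coefficient per order. Theorem 2 removes the expansion in energy. Theorem 3 proves the two-term relation for fermionic eigenstates without any ansatz.

Section II develops the method in $d$ dimensions. Sections III and IV apply it to 1D and 2D. Section V treats confinement, long-range tails and the limits of the results, and Sec. VI concludes. Technical proofs are in three appendices.

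## II. TWO-BODY LOSS RATE IN $d$ DIMENSIONS

We consider identical bosons or fermions with

$$H=\sum_i\Big[-\tfrac12\nabla_i^2+V(\mathbf x_i)\Big]+\sum_{i<j}U(\mathbf x_i-\mathbf x_j),\qquad U=U_R-iW .$$

The interaction is central, bounded and piecewise continuous. Its absorptive part $W\ge0$ is nonzero on some interval and vanishes for $r>r_0$, where $U_R$ is smooth. The trap $V$ is a nonnegative quadratic form plus a bounded function, and its Hessian has norm at most $V''$. The density matrix obeys

$$\dot\rho=-i(H\rho-\rho H^\dagger)+\int d\mathbf x\,d\mathbf y\,W(\mathbf x-\mathbf y)\,\psi(\mathbf y)\psi(\mathbf x)\,\rho\,\psi^\dagger(\mathbf x)\psi^\dagger(\mathbf y).\tag{2}$$

The initial state has at most $N_0$ particles and a finite second moment of the one-body energy. It is otherwise arbitrary.

Fix $R\ge r_0$ and let $\mathbb B$ be the ball $|\mathbf r|<R$. For $\mathbf r\in\mathbb B$, put $\mathbf x_{1,2}=\mathbf X\pm\mathbf r/2$ and define

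$$(P\Psi)(\mathbf r,\mathbf X)=\psi(\mathbf x_2)\psi(\mathbf x_1)\Psi,\qquad \langle B\rangle={\rm Tr}(\rho P^\dagger BP).$$

Then $N_2=\langle1\rangle$ counts ordered close pairs. The loss rate is

$$\Gamma=-\frac{dN}{dt}=2\langle W\rangle=\sum_s\Gamma_s ,$$

where $s$ labels partial waves, with normalized angular functions $Y_s$.

The other molecules, at positions $\mathbf x_j$, and the trap act on the pair through

$$F=\sum_j\big[U(\mathbf x_1-\mathbf x_j)+U(\mathbf x_2-\mathbf x_j)-v(\mathbf X-\mathbf x_j)\big]+V(\mathbf x_1)+V(\mathbf x_2)-2V(\mathbf X).$$

Here $v$ is any bounded real function, and we take $v=0$ except in Sec. V B. Let $\bar F=\sup_{\mathbf r\in\mathbb B}|F|$ and $\mathcal T=\langle\bar F\rangle$. If $U$ vanishes beyond $r_0$, then

$$\mathcal T\le2\|U\|N_3+\tfrac14R^2V''N_2 ,\tag{3}$$

where $N_3$ counts close pairs together with a third molecule within $r_0+R/2$ of their center. Norms of potentials are supremum norms.

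*Exact pair equation:* Let $h=-\nabla_{\mathbf r}^2+U(r)$. The following statement, proved in Appendix A, replaces the usual ansatz.

**Lemma 1.** On any time interval $[0,T]$ there are functions $\Phi(\mathbf r,t)$ and $S(\mathbf r,t)$, with values in a fixed Hilbert space, such that

$$i\partial_t\Phi=h\Phi+S\quad\text{in }\mathbb B.\tag{4}$$

The function $\Phi$ is continuous in $t$ in $H^2(\mathbb B)$ and continuously differentiable in $L^2(\mathbb B)$. For every bounded operator $B$ on $L^2(\mathbb B)$,

$$(\Phi,B\Phi)=\langle B\rangle,\qquad(\Phi,BS)=\langle BF\rangle,\qquad\|S\|^2=\langle|F|^2\rangle .$$

Since $\bar F$ does not depend on $\mathbf r$, it commutes with every operator $A$ on $L^2(\mathbb B)$. Equation (4) therefore gives

$$\Big|\frac{d\langle A\rangle}{dt}-i\big[(h\Phi,A\Phi)-(\Phi,Ah\Phi)\big]\Big|\le2\|A\|\,\mathcal T .\tag{5}$$

*Two-body input:* Fix $s$. Radial integrals carry the measure $r^{d-1}dr$. We call a radial function $u$ regular if $uY_s\in H^2(\mathbb B)$.

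For $r\ge r_0$, choose solutions $\chi_\epsilon,\zeta_\epsilon$ of $hu=\epsilon u$ that are entire in $\epsilon$, real for real $\epsilon$, and satisfy $r^{d-1}(\zeta\chi'-\chi\zeta')=1$. The regular solution has the exterior form $c_1\chi+c_2\zeta$. For real $\epsilon$, Green's identity gives $\int W|u|^2=-{\rm Im}(c_1c_2^*)$, so $c_2\ne0$. We normalize the regular solution by

$$\varphi_\epsilon=\Lambda_s(\epsilon)\chi_\epsilon+\zeta_\epsilon\qquad(r\ge r_0).$$

Both $\varphi_\epsilon$ and $\Lambda_s$ are analytic near the real axis, and

$$K_s(\epsilon)\equiv\int W|\varphi_\epsilon|^2=-{\rm Im}\,\Lambda_s(\epsilon)>0 .\tag{6}$$

Table I gives these functions when $U$ has finite range. Near $\epsilon=0$ we write $K_s=\sum_kK_k\epsilon^k$ and $\varphi_\epsilon=\sum_n\varphi^{(n)}\epsilon^n$.

**Table I.** Exterior solutions for $\epsilon=q^2>0$. Here $\eta_l$ is the complex phase shift, $J_l,N_l$ are Bessel functions, and $j_l,n_l$ are spherical Bessel functions. In 2D, $l$ stands for $|l|$.

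| $d$ | $\chi_\epsilon$ | $\zeta_\epsilon$ | $\Lambda_s$ |
|---|---|---|---|
| 1 | $q^{-l}\cos(qr-l\pi/2)$ | $-q^{l-1}\sin(qr-l\pi/2)$ | $q^{2l-1}\cot\eta_l$ |
| 2 | $q^{-l}J_l(qr)$ | $q^l[\ln(qR)J_l(qr)-\frac\pi2N_l(qr)]$ | $q^{2l}[\frac\pi2\cot\eta_l-\ln(qR)]$ |
| 3 | $q^{-l}j_l(qr)$ | $-q^{l+1}n_l(qr)$ | $q^{2l+1}\cot\eta_l$ |

*Contacts:* Take $R>r_0$ and an integer $m\ge1$. Choose a real smooth function $\theta$, supported in $r_0<r<R$, with

$$\int\theta\chi_\epsilon=O(\epsilon^{2m}),\qquad\int\theta\zeta_\epsilon=1+O(\epsilon^{2m}).$$

Such a function exists because the Taylor coefficients of $\chi_\epsilon$ and $\zeta_\epsilon$ are linearly independent. To see this, apply $h^n$ to a vanishing combination whose highest order is $n$. The choice of $\theta$ does not involve the potential inside $r_0$.

Define the bounded functionals $g_n(u)=\int(h^n\theta)\,u$. They satisfy

$$g_n(hu)=g_{n+1}(u),\qquad g_n(\varphi^{(n')})=\delta_{nn'}\quad(n'<2m).$$

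Let $\Phi_s$ be the radial component of $\Phi$ in channel $s$, and abbreviate $g_n=g_n(\Phi_s)$. The contacts are

$$\mathcal C_{2n}=\Omega_d^2\|g_n\|^2,\qquad\mathcal C_{2n+1}=\Omega_d^2\,{\rm Re}(g_n,g_{n+1}).\tag{7}$$

They are equal-time pair observables supported outside $r_0$. When the ansatz of Ref. [9] holds, $g_0$ and $g_1$ are its amplitudes to the order considered. We accordingly identify

$$C_1=\mathcal C_0,\qquad C_2=2\mathcal C_1,\qquad C_3=2\Omega_d^2\,{\rm Im}(g_0,g_1).$$

Finally, let $\mathcal D_m$ be the squared $L^2(\mathbb B)$ distance from $\Phi_s$ to the functions $\sum_{n<m}a_n\varphi^{(n)}$, with vector coefficients $a_n$. It is the expectation value of a projector, and it measures the error of an $m$-term ansatz.

*Loss rate to all orders:*

**Theorem 1.** There is a self-adjoint operator $A$ on $L^2(\mathbb B)$, with $\|A\|\le cR^2\|W\|$, such that for every state and every time

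$$\Big|\,\Gamma_s-\frac{2}{\Omega_d^2}\sum_{k=0}^{2m-1}K_k\,\mathcal C_k-\frac{d\langle A\rangle}{dt}\Big|\le c\,\|W\|\,\big(\mathcal D_m+R^2\mathcal T\big).\tag{8}$$

Moreover, $\mathcal D_m\le cR^{4m}\|h^m\Phi_s\|^2$ whenever $h^n\Phi_s$ is regular for all $n<m$.

The operator $A$ does not depend on the state or the trap. The constant $c$ depends only on $d$, $s$, $m$ and the two-body data $U,\chi,\zeta,\theta$ in units of $R$.

*Proof.* Set $R=1$. We treat any bounded self-adjoint radial operator $B$, and take $B=2W$ at the end.

Appendix B supplies a bounded right inverse $G_0$ of $h$ whose range consists of regular functions. Put $G=(1-\varphi^{(0)}g_0)G_0$. For regular $u$, the function $u-G_0hu$ is a multiple of $\varphi^{(0)}$. Hence

$$u=g_0(u)\varphi^{(0)}+Ghu.\tag{9}$$

In particular, $G\varphi^{(n-1)}=\varphi^{(n)}$ for $1\le n<2m$. Iterating Eq. (9) shows that $u-G^mh^mu$ lies in the span of $\varphi^{(0)},\dots,\varphi^{(m-1)}$. This proves the bound on $\mathcal D_m$.

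Define $Qu=u-\sum_{n<m}g_n(u)\varphi^{(n)}$. Both $Q$ and $g_m$ annihilate that span, so

$$\|Q\Phi_s\|^2+\|g_m\|^2\le c\,\mathcal D_m.\tag{10}$$

Let $B_{nn'}=(\varphi^{(n)},B\varphi^{(n')})$ and $b_{nk}(u)=(\varphi^{(n)},BG^kQu)$, and abbreviate $b_{nk}=b_{nk}(\Phi_s)$. Expanding $\Phi_s$ gives

$$\langle B\rangle=\sum_{n,n'<m}B_{nn'}(g_n,g_{n'})+2\,{\rm Re}\sum_{n<m}(g_n,b_{n0})+(Q\Phi_s,BQ\Phi_s).\tag{11}$$

Write $\simeq$ when two expressions differ by $(h\Phi,A'\Phi)-(\Phi,A'h\Phi)$ for a fixed bounded operator $A'$. By Eq. (5), such a difference is a total time derivative up to $2\|A'\|\mathcal T$. Thus $h$ can be moved from one side of an inner product to the other. First, $(g_n,g_{n'+1})\simeq(g_{n+1},g_{n'})$, which implies

$$(g_n,g_{n'})\simeq\mathcal C_{n+n'}/\Omega_d^2 .\tag{12}$$

Next, Eq. (9) gives $GQhu=Qu-g_m(u)\varphi^{(m)}$. For $k<m$ it follows that

$$b_{nk}(u)=b_{n,k+1}(hu)+B_{n,m+k}\,g_m(u),$$

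and therefore

$$(g_{n+k},b_{nk})\simeq(g_{n+k+1},b_{n,k+1})+B_{n,m+k}(g_{n+k},g_m).$$

Sum this over $k=0,\dots,m-n-1$ and use Eq. (12):

$$(g_n,b_{n0})\simeq\Omega_d^{-2}\sum_{n'=m}^{2m-1-n}B_{nn'}\,\mathcal C_{n+n'}+(g_m,b_{n,m-n}).$$

Insert this in Eq. (11). Every pair $(n,n')$ with $n+n'\le2m-1$ now occurs exactly once. The coefficient of $\mathcal C_k/\Omega_d^2$ is $\sum_{n+n'=k}B_{nn'}$, which is the $k$th Taylor coefficient of $(\varphi_\epsilon,B\varphi_\epsilon)$ for real $\epsilon$.

By Eq. (10), the remaining terms are at most $c\|B\|\mathcal D_m$. The operators $A'$ used above have norm at most $c\|B\|$. Take the real part, which makes their combined contribution the derivative of a self-adjoint observable. Setting $B=2W$ and using Eq. (6) gives Eq. (8). ∎

An ansatz with $m$ terms thus determines $2m$ terms of the loss rate. For pairs with relative momentum of order $q$, the truncation error has the nominal relative size $(qR)^{4m}$. The three-body error is linear in the number of close triples.

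*The third contact:* For $m=1$, the sum in Eq. (8) is $\kappa_1C_1+\kappa_2C_2$. Applying Eq. (5) to $|\theta\rangle\langle\theta|$ in channel $s$ gives

$$\Big|C_3-\frac{dC_1}{dt}\Big|\le2\Omega_d^2\|\theta\|^2\,\mathcal T .\tag{13}$$

Up to the same three-body remainder, the last term of Eq. (1) therefore integrates to

$$\frac{2\kappa_3}{\Omega_d^2}\,[C_1(t)-C_1(0)],\qquad\kappa_3=-{\rm Im}(\varphi^{(0)},W\varphi^{(1)}).$$

This term is bounded by $cR^2\|W\|\,[N_2(t)+N_2(0)]$. It involves only the pairs that are close at the two end times, and it does not accumulate. Theorem 1 shows that the same holds for all off-shell two-body information, at every order.

*Density correlation function:* The proof also applies when $B$ multiplies by a radial function supported in $r_0<r<R$. The coefficients are then Taylor coefficients of $\int B|\Lambda_s\chi_\epsilon+\zeta_\epsilon|^2$. Hence the contacts (7) govern the density correlation function as well, with the same form of remainder.

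*Resummed relation:* We now allow $R\ge r_0$ and make no expansion in energy. Let $f(t)$ be a real $C^1$ window that vanishes outside $(0,T)$, and put

$$\hat\Phi(\epsilon)=\frac1{\sqrt{2\pi}}\int dt\,f(t)e^{i\epsilon t}\Phi(t).$$

We use an outgoing boundary condition, in the spirit of Kapur and Peierls [12]. Let

$$\mathsf b_\epsilon u=u'(R)-i\beta_\epsilon u(R),\qquad\beta_\epsilon=\max(\epsilon,R^{-2})^{1/2}.$$

Green's identity gives ${\rm Im}(\varphi_\epsilon^*\varphi_\epsilon')<0$ at $R$, so $\mathsf b_\epsilon\varphi_\epsilon\ne0$. Define the energy-resolved contact

$$\mathcal C_s(\epsilon)=\Omega_d^2\,\frac{\|\mathsf b_\epsilon\hat\Phi_s(\epsilon)\|^2}{|\Lambda_s(\epsilon)\,\mathsf b_\epsilon\chi_\epsilon+\mathsf b_\epsilon\zeta_\epsilon|^2}\ \ge0 .$$

It involves only the phase shift and two-time pair correlations at separation $R$. We compare the windowed loss with its on-shell expression:

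$$L_f=\int f^2\,\Gamma\,dt,\qquad L_f^{\rm os}=\frac2{\Omega_d^2}\sum_s\int_{-\infty}^{\infty}K_s(\epsilon)\,\mathcal C_s(\epsilon)\,d\epsilon .$$

**Theorem 2.** For every state,

$$\Big|\sqrt{L_f}-\sqrt{L_f^{\rm os}}\Big|\le\tau\sqrt{2\|W\|}\,\bigg[\Big(\int f^2\langle|F|^2\rangle\,dt\Big)^{1/2}+\Big(\int\dot f^2N_2\,dt\Big)^{1/2}\bigg].\tag{14}$$

The finite constant $\tau$ depends only on $d$, $R$ and $U$. There is a number $\tau_0$, depending only on $d$, such that $\tau\le2\tau_0R^2$ whenever $2\tau_0R^2\|U\|\le1$.

*Proof.* Let $\Xi=fS+i\dot f\Phi$, with Fourier transform $\hat\Xi$. Equation (4) gives $(h-\epsilon)\hat\Phi=-\hat\Xi$. Let $G_\epsilon$ invert $h-\epsilon$ in $\mathbb B$ under the condition $\mathsf b_\epsilon u=0$. Appendix B shows that $\tau=\sup_\epsilon\|G_\epsilon\|$ has the stated properties.

The function $\hat\Phi+G_\epsilon\hat\Xi$ solves the homogeneous equation and has the same $\mathsf b_\epsilon$ data as $\hat\Phi$. Therefore

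$$\hat\Phi+G_\epsilon\hat\Xi=\sum_s\frac{\mathsf b_\epsilon\hat\Phi_s}{\mathsf b_\epsilon\varphi_{s,\epsilon}}\,\varphi_{s,\epsilon}Y_s .$$

Multiply by $\sqrt{2W}$ and take the $L^2$ norm in $\mathbf r$ and $\epsilon$. By Eq. (6), the right side has norm $\sqrt{L_f^{\rm os}}$. By Plancherel's theorem, the first term on the left has norm $\sqrt{L_f}$, and the second has norm at most $\tau\sqrt{2\|W\|}\,\|\Xi\|$. The triangle inequality gives Eq. (14). ∎

For a complex square well, the right side of Eq. (14) can be bounded without knowing the state. Take $R=r_0$. Then $2WN_2=\Gamma$, $\int\Gamma\,dt\le N_0$, and $|F|\le2N_0|U|+r_0^2V''/4$. If $2\tau_0r_0^2|U|\le1$, we obtain

$$\Big|\sqrt{L_f}-\sqrt{L_f^{\rm os}}\Big|\le2\tau_0\Big[\big(2N_0r_0^2|U|+\tfrac14r_0^4V''\big)\sqrt{L_f}+r_0^2\|\dot f\|\sqrt{N_0}\Big].\tag{15}$$

## III. UNIVERSAL RELATIONS IN ONE DIMENSION

In this section and the next, $U$ vanishes beyond $r_0$. We write $\mathcal E_m$ for a term bounded by the right side of Eq. (8).

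### A. Even-wave scattering

For bosons, expand $q^{-1}\cot\eta_0=a_0+\Lambda_1q^2+\cdots$. Theorem 1 with $m=1$ gives

$$\Gamma=-\tfrac12\big[{\rm Im}(a_0)\,\mathcal C_0+{\rm Im}(\Lambda_1)\,\mathcal C_1\big]+\frac{d\langle A\rangle}{dt}+\mathcal E_1.$$

The first term is the relation of Ref. [9], and the second is its range correction.

Now take the zero-range limit of a square well at fixed $a_0$, with ${\rm Im}\,a_0<0$. At zero energy, the interior value of $r\varphi'/\varphi$ at $r_0$ is analytic in $r_0^2U$ and begins with $r_0^2U/d$. Matching it to $\varphi=a_0-r$ gives a unique small solution,

$$r_0^2U=-\frac{r_0}{a_0}\,[1+o(1)].$$

Green's identity ensures that $W>0$. The relative error in Eq. (15) is then $O(N_0r_0/|a_0|)$, and the additive error is $O(r_0^2)$. Thus the resummed relation becomes exact at any fixed coupling, uniformly over initial states.

### B. Odd-wave scattering

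For fermions, expand $q\cot\eta_1=-1/a_1+r_1^eq^2+\Lambda_2q^4+\Lambda_3q^6+\cdots$. Theorem 1 with $m=2$ gives

$$\Gamma=\tfrac12\Big[{\rm Im}\frac1{a_1}\,\mathcal C_0-{\rm Im}(r_1^e)\,\mathcal C_1-{\rm Im}(\Lambda_2)\,\mathcal C_2-{\rm Im}(\Lambda_3)\,\mathcal C_3\Big]+\frac{d\langle A\rangle}{dt}+\mathcal E_2 .\tag{16}$$

This goes two orders beyond Eq. (1) and uses only the phase shift.

For eigenstates, which are the setting of Ref. [9], all remainders at order $m=1$ can be estimated in advance. The result also holds in 2D and is proved in Appendix C.

**Theorem 3.** Consider $N$ identical fermions in $d=1$ or $2$, with $V=\omega^2|\mathbf x|^2/2$ and $\omega>0$. Let $U=r_0^{-2}\tilde U(r/r_0)$, where $\tilde U$ is fixed, vanishes beyond $1$, and has ${\rm Re}\,\tilde U\ge0$. Take $R=2r_0$ and scale $\theta$ with $R$. For every normalized eigenstate of $H$ with ${\rm Re}\,E\le E_0$, and each channel with $|l|=1$,

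$$\Gamma_s=\frac2{\Omega_d^2}\Big[{\rm Im}\frac1{a_1}\,\mathcal C_0-{\rm Im}(r_1^e)\,\mathcal C_1\Big]+O\big(r_0^{\,d+11/5}\big)\tag{17}$$

as $r_0\to0$. In addition, $\kappa_3C_3=O(r_0^{\,d+11/5})$. The constants depend only on $N$, $E_0$, $\omega$, $\tilde U$ and the profile of $\theta$.

The two terms in Eq. (17) have nominal sizes $r_0^d$ and $r_0^{d+2}$. The error, including the whole third term of Eq. (1), is therefore of higher order than the effective-range term. No restriction is placed on the strength of $\tilde U$.

## IV. UNIVERSAL RELATIONS IN TWO DIMENSIONS

### A. s-wave scattering

The logarithm subtracted in Table I is real, so $K_s=-\frac\pi2q^{2l}\,{\rm Im}\cot\eta_l$ for $\epsilon>0$. Expand $\frac\pi2\cot\eta_0=\ln(qa_0e^\gamma/2)+\Lambda_1q^2+\cdots$, where $\gamma$ is Euler's constant. Then

$$\Gamma_{l=0}=-\frac1{2\pi^2}\big[{\rm Im}(\ln a_0)\,\mathcal C_0+{\rm Im}(\Lambda_1)\,\mathcal C_1\big]+\frac{d\langle A\rangle}{dt}+\mathcal E_1 .$$

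For a square well at fixed $a_0$, with ${\rm Im}\ln a_0<0$, matching to $\varphi=\ln(a_0/r)$ gives

$$r_0^2U=-\frac{2}{\ln(a_0/r_0)}\,[1+o(1)].$$

The relative error in Eq. (15) is now $O(N_0/|\ln(a_0/r_0)|)$. The resummed relation again becomes exact uniformly over initial states, including the strongly interacting regime.

### B. Higher partial waves

For $|l|\ge1$, write $\Lambda_s=-1/a_l+r_l^eq^2+\Lambda_2q^4+\cdots$. Changing the length inside the logarithm changes only a real part, so ${\rm Im}\,r_l^e$ agrees with Ref. [9]. For every $m$,

$$\Gamma_s=\frac1{2\pi^2}\Big[{\rm Im}\frac1{a_l}\,\mathcal C_0-{\rm Im}(r_l^e)\,\mathcal C_1-\sum_{k=2}^{2m-1}{\rm Im}(\Lambda_k)\,\mathcal C_k\Big]+\frac{d\langle A\rangle}{dt}+\mathcal E_m .$$

No logarithm of the collision energy appears at any order. For p waves in trapped eigenstates with repulsive cores, Theorem 3 bounds the total error of the two-term relation by $O(r_0^{21/5})$.

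## V. DISCUSSION

### A. Finite transverse confinement

The constants in Theorems 1 and 2 do not depend on the trap. We may therefore take $d=3$ and include a transverse confinement of frequency $\omega_\perp$ in $V$.

By Eq. (3), this confinement contributes at most $\frac14(R/a_\perp)^4N_2$ to $R^2\mathcal T$, where $a_\perp=\omega_\perp^{-1/2}$. No condition relates $\omega_\perp$ to the temperature or chemical potential, and any number of transverse modes may be occupied. For $R\ll a_\perp$, the free-space 3D coefficients $K_k$ thus apply throughout the crossover to quasi-2D and quasi-1D. Up to the stated remainders, the confinement acts only through the contacts.

### B. Power-law interactions

Suppose $U_R\propto r^{-n}$ for $r>r_0$. Choose $\chi_\epsilon$ and $\zeta_\epsilon$ to be exact solutions in this tail, with energy-independent data at $R$, as in quantum-defect theory [13]. Theorems 1 and 2 then hold as stated. The function $\Lambda_s$ remains analytic even when the ordinary effective-range expansion does not exist.

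To control distant molecules, take $v=2U_R$. A molecule at distance $y>r_0+R$ then contributes a second difference to $F$, of size $O(R^2y^{-n-2})$. At bounded density this is summable for $n>d-2$. The results therefore cover van der Waals tails, and also dipolar tails that are central in 1D or 2D.

### C. Scope

Equations (8) and (14) hold for every admissible state and any particle number, but their right sides need not be small. We have proved smallness in the regimes of Eq. (15) and Theorem 3, at fixed particle number. We have not proved it in the thermodynamic limit, where the inequalities instead reduce the question to local correlation functions.

Some condition on the state should be expected, since three-body correlations can be strong near a p-wave resonance in 2D [14]. We also make no claim about the momentum tail, which losses can modify independently of the contact [15].

## VI. CONCLUSION

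Up to a total time derivative and explicit remainders, the two-body loss rate depends on the interaction only through $-{\rm Im}\,\Lambda_s(\epsilon)$ and the contacts. This holds to all orders in the collision energy and during arbitrary evolution under Eq. (2). The third contact of the earlier relations is the time derivative of the first, up to three-body and trap terms. Measured phase shifts and pair correlations therefore suffice to predict the accumulated loss whenever the remainders are small.

## APPENDIX A: THE PAIR EQUATION

We use the quantum-jump representation of Eq. (2) [16]. Let $H_0$ be the one-body part of $H$, shifted to be nonnegative. It has the same domain as $H$. Define

$$(\mathsf L\Psi)(\mathbf x,\mathbf y)=W(\mathbf x-\mathbf y)^{1/2}\psi(\mathbf y)\psi(\mathbf x)\Psi .$$

On states with at most $N_0$ particles, $\mathsf L$ is bounded and $\mathsf L^\dagger\mathsf L=i(H-H^\dagger)$. Each application adds a tensor factor that records the positions of the lost pair.

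For a list $\sigma$ of jump times, let $t_a<\dots<t_b$ be those in $(t,t')$, and put

$$\mathcal V_\sigma(t',t)=e^{-iH(t'-t_b)}\,\mathsf L\cdots\mathsf L\,e^{-iH(t_a-t)} .$$

We have $\frac d{dt}\|e^{-iHt}\Psi\|^2=-\|\mathsf Le^{-iHt}\Psi\|^2$, and at most $N_0/2$ jumps occur. Hence $\mathcal V(t',t)$ is an isometry when its squared norm is summed over the number of jumps and integrated over their times. If $\Psi_0$ purifies $\rho(0)$, then $\mathcal V(t,0)\Psi_0$ purifies $\rho(t)$.

Both $e^{-iHt}$ and $\mathsf L$ are bounded in the graph norm of $H_0$ on finite time intervals. For $\mathsf L$, this holds because $W(\mathbf x_1-\mathbf x_2)$ commutes with the one-body energy of the remaining particles, which is dominated by $H_0$.

Construct $\mathcal V'$ in the same way from

$$H'=-\tfrac14\nabla_{\mathbf X}^2+2V(\mathbf X)+\sum_jv(\mathbf X-\mathbf x_j)+H ,$$

where $H$ and $\mathsf L$ now act on the remaining particles. The added terms are self-adjoint, so $\mathcal V'$ is also an isometry. It commutes with all operators in $\mathbf r$.

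The map $P$ takes the domain of $H_0$ boundedly into that of $H'$ and into $H^2(\mathbb B)$. It satisfies

$$PH=(H'+h+F)P,\qquad P\mathsf L=\mathsf LP .$$

The second identity holds because pairs of annihilation operators commute for either statistics. Now set

$$\Phi(t;\sigma)=\mathcal V'_\sigma(T,t)\,P\,\mathcal V_\sigma(t,0)\Psi_0,\qquad S(t;\sigma)=\mathcal V'_\sigma(T,t)\,FP\,\mathcal V_\sigma(t,0)\Psi_0 .$$

For fixed $\sigma$, the second identity makes $\Phi$ continuous when $t$ crosses a jump time. Between jumps, the first identity gives Eq. (4). All terms are bounded uniformly in $\sigma$, so dominated convergence gives the stated regularity.

In any equal-time inner product, integration over the jumps after $t$ removes the isometry $\mathcal V'$. This gives the three expectation values in Lemma 1. ∎

## APPENDIX B: THE INTERIOR RESOLVENT

Set $R=1$ and consider

$$(h-\epsilon)u=\xi\ \text{ in }\mathbb B,\qquad\partial_ru=i\beta_\epsilon u\ \text{ on }\partial\mathbb B .$$

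If $\xi=0$, the imaginary part of Green's identity gives $\beta_\epsilon\oint|u|^2+\int W|u|^2=0$. Then $u$ and $\partial_ru$ vanish on the boundary, so every partial wave vanishes. By the Fredholm alternative, $G_\epsilon$ exists for all real $\epsilon$. It is norm continuous in $\epsilon$ and maps into $H^2(\mathbb B)$. For $\epsilon<-\|U\|-1$, the real part of Green's identity gives $\|G_\epsilon\|\le1$.

For $\epsilon=q^2\ge1$, first take $U=0$. Use the Morawetz multiplier [17]

$$\mathcal Mu=r\partial_ru-iqu+\tfrac{d-1}2u,$$

which satisfies

$$2{\rm Re}\big[(\mathcal Mu)^*(\nabla^2+q^2)u\big]=\nabla\!\cdot\!\Big[2{\rm Re}\big((\mathcal Mu)^*\nabla u\big)+\big(q^2|u|^2-|\nabla u|^2\big)\mathbf r\Big]-|\nabla u|^2-q^2|u|^2 .$$

By the boundary condition, the outward flux equals minus the squared tangential gradient. Therefore

$$\|\nabla u\|^2+q^2\|u\|^2\le2\|\mathcal Mu\|\|\xi\|\le2\sqrt5\,\big(\|\nabla u\|^2+q^2\|u\|^2\big)^{1/2}\|\xi\|,$$

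and $\|G_\epsilon\|\le2\sqrt5/q$. A Neumann series extends boundedness to any bounded $U$ for large $q$. Hence $\tau<\infty$.

Let $\tau_0$ be the value for $U=0$. Another Neumann series gives $\tau\le2\tau_0$ when $2\tau_0\|U\|\le1$. Restoring $R$ proves the claims in Theorem 2. ∎

## APPENDIX C: ESTIMATES FOR FERMIONIC EIGENSTATES

Write $p=d+2$, $\nu=d/2$ and $\delta=1/20$. Square brackets denote averages over $|\Psi|^2$, and $\mathbf x_{ij}=\mathbf x_i-\mathbf x_j$. The symbol $\lesssim$ hides the constants allowed in Theorem 3.

*Weighted estimate:* We combine Agmon's weighted identity [18] with Hardy inequalities for antisymmetric functions [19]. Suppose that:

- a weight $w>0$ is invariant under a group of permutations;
- functions antisymmetric under that group obey $\|\nabla u\|^2\ge\int\mathfrak h|u|^2$;
- $|\nabla w|^2\le\vartheta\,\mathfrak hw^2$ for some $\vartheta<1$, and $\mathfrak h\to\infty$ uniformly as $w\to\infty$.

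Since $V\ge0$ and $U_R\ge0$, the identity ${\rm Re}(w^2\Psi,(H-E)\Psi)=0$ gives

$$(1-\vartheta)[\mathfrak hw^2]\le\|\nabla(w\Psi)\|^2-\|\Psi\nabla w\|^2\le2E_0[w^2].$$

Apply this first to $\min(w,n)$, for which all terms are finite. Absorb the region of large $w$ into the left side and let $n\to\infty$. The result is

$$[\mathfrak hw^2]\lesssim1.\tag{C1}$$

In $D$ dimensions, a function containing only spherical harmonics of degree at least $k$ obeys Hardy's inequality with constant $(k+D/2-1)^2$. For one pair, let $y_{ij}=|\mathbf x_{ij}|/\sqrt2$. Antisymmetry gives $\mathfrak h=\nu^2/y_{12}^2$. Taking $w=y_{12}^{-\nu+\delta/2}$ in Eq. (C1) yields

$$\big[|\mathbf x_{12}|^{-p+\delta}\big]\lesssim1,\qquad N_2\lesssim r_0^{p-\delta},\qquad|{\rm Im}\,E|\lesssim r_0^{p-2-\delta}.\tag{C2}$$

Next take any other pair $(ij)$, overlapping with $(12)$ or not. Let $\varrho$ be the Euclidean radius in the $2d$-dimensional subspace spanned by the two relative coordinates. Let $y$ be the smallest $y_{kk'}$ among the three pairs of the triple, or among the two disjoint pairs.

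A nonzero constant or linear function on this subspace cannot be odd under both transpositions. The Hardy constant for $\varrho$ is therefore at least $(d+1)^2$. Averaging the pair inequalities gives the constant $\nu^2/3$ for $y$. We may thus use

$$\mathfrak h=\frac{\nu^2}{12y^2}+\frac{3(d+1)^2}{4\varrho^2},\qquad w=y^{-1/8}\varrho^{-p/2}.$$

Since $\nabla\ln y\cdot\nabla\ln\varrho=\varrho^{-2}$,

$$|\nabla\ln w|^2=\frac1{64y^2}+\frac{p+2p^2}{8\varrho^2}\le\tfrac78\,\mathfrak h\qquad(d=1,2).$$

Equation (C1) gives $[y^{-9/4}\varrho^{-p}]\lesssim1$. When $|\mathbf x_{ij}|\le2R$, we have $y\lesssim R$ and $\varrho\lesssim|\mathbf x_{12}|+R$. Hence

$$\Big[(|\mathbf x_{12}|+R)^{-p}\,\mathbf 1_{|\mathbf x_{ij}|\le2R}\Big]\lesssim r_0^{9/4}.\tag{C3}$$

In particular, $N_3\lesssim r_0^{p+9/4}$, and Eq. (3) gives $\mathcal T\lesssim r_0^{p+1/4}$.

*Collision energy:* Let $\mathsf H>0$ be the oscillator Hamiltonian of $\mathbf X$ and of particles $3,\dots,N$. With $r=|\mathbf x_{12}|$,

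$$(h+\mathsf H)\Psi=\xi,\qquad\xi=\Big(E-\tfrac14\omega^2r^2-\sum_{(ij)\ne(12)}U(\mathbf x_{ij})\Big)\Psi .$$

Expand in eigenfunctions of $\mathsf H$. Each coefficient is odd in $\mathbf r$ and satisfies $(h+\lambda)u=\xi_\lambda$ with $\lambda>0$. Put $a=\nu-\delta/2$ and

$$w=(r+R)^{-a}\big(1+c_0\sqrt\lambda\,(r+R)\big)^{-1}.$$

Then $|w'/w|\le a/r+c_0\sqrt\lambda$. Since $a<\nu$, Hardy's inequality gives, for a sufficiently small fixed $c_0$,

$$\|wu/r\|^2+\lambda\|wu\|^2\lesssim{\rm Re}(w^2u,\xi_\lambda)\le\|wu\|\|w\xi_\lambda\| .$$

It follows that $(\sqrt\lambda/R+\lambda)\|wu\|_{\mathbb B}\lesssim\|w\xi_\lambda\|$. In $\mathbb B$ we have $w\gtrsim R^{-a}/(1+\sqrt\lambda R)$, and everywhere $\sqrt\lambda\,w\lesssim(r+R)^{-a-1}$. Therefore

$$\lambda\|u\|_{\mathbb B}\lesssim R^{a+1}\big\|(r+R)^{-a-1}\xi_\lambda\big\| .$$

Square, sum over the eigenfunctions, and use $h\Psi=\xi-\mathsf H\Psi$ and $2a+2=p-\delta$:

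$$\|h\Psi\|_{\mathbb B}^2\lesssim r_0^{p-\delta}\,\big\|(r+R)^{-(p-\delta)/2}\xi\big\|^2 .$$

By Eq. (C2) and $[r^2]\lesssim1$, the first two terms of $\xi$ contribute $O(1)$ to the squared weighted norm. For the interaction terms, use $(r+R)^{-p+\delta}\le1+(r+R)^{-p}$ with Eqs. (C2) and (C3). They contribute $O(r_0^{-4+9/4})$. Thus

$$\|W\|\mathcal D_1\lesssim r_0^2\,\|h\Psi\|_{\mathbb B}^2\lesssim r_0^{p+1/4-\delta}.$$

*Time derivative:* Let $A$ be any operator on $L^2(\mathbb B)$ with $\|A\|\lesssim1$. For $\rho=|\Psi\rangle\langle\Psi|$, the first term of Eq. (2) contributes

$$2\,{\rm Im}E\,\langle A\rangle=O(r_0^{2p-2-2\delta})$$

to $d\langle A\rangle/dt$. The jump term requires two disjoint close pairs, so by Eq. (C3) it is $O(r_0^{-2}r_0^{p+9/4})$. Since $p\ge3$, both are $O(r_0^{p+1/4})$.

By scaling, the constant in Theorem 1 is independent of $r_0$, and its operator $A$ has norm $O(1)$. Equation (8) now gives Eq. (17), because $p+\frac14-\delta=d+\frac{11}5$.

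Scaling also gives $|\kappa_3|\|\theta\|^2\lesssim1$. Applying the last estimate to $\kappa_3|\theta\rangle\langle\theta|$ and using Eq. (13) proves the bound on $\kappa_3C_3$. ∎
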